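\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Arr}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddr}{D_{\textup{dR}}}
\newcommand{\dst}{D_{\textup{st}}}
\newcommand{\dcr}{D_{\textup{cr}}}
\newcommand{\Nek}{\textup{Nek}}
\newcommand{\CG}{\textup{CG}}
\newcommand{\nekovar}{Nekov\'a\v r}
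\newcommand{\Xbar}{\overline{X}}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Coleman-Gross and Nekov\'a\v r heights in higher $K$-theory]{The height pairings of Coleman-Gross and of Nekov\'a\v r in higher $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{introduction}
\label{sec:intro}

Coleman and Gross~\cite{CG} defined the $p$-adic height of two divisors on a curve by integrating a differential of the third kind, and \nekovar~\cite{Nek} defined it by means of extensions of Galois representations. Besser proved that the two definitions agree, first for curves with good reduction above $p$~\cite{Bes04} and then, using Vologodsky's integral, for semi-stable curves~\cite{Bes22}. A formula with coefficients, on Shimura curves, was recently given by Bordignon and Hassan~\cite{BH}. In these results both arguments of the pairing are algebraic cycles, and the local heights come from the groups $H^1(F_v,\Q_p(1))$.

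We show here that Besser's theorem is the case $n=1$ of a formula that holds in every weight $n$. One of the divisors is replaced by an arbitrary element of $K_{2n-2}$, the module $\Q_p(1)$ by $\Q_p(n)$, and the integral of the third kind by an iterated integral of length $n$. For $n\ge 2$ we need no hypothesis on the reduction or on the dimension, and no conjecture on the structure of the $K$-groups.

Let $F$ be a number field, $X$ a smooth, projective and geometrically connected variety over $F$, and $n\ge 2$. All $K$-groups are tensored with $\Q$. Given $x\in K_{2n-2}(X)$, our formula involves two pieces of data.
\begin{itemize}
\item A \emph{global log of weight $n$}. This is a family $\ell=(t_v)_{v|p}$ of $\Q_p$-linear maps $t_v:F_v\to\Q_p$ such that
\begin{equation*}
 \sum_{v|p}t_v(\log_v c)=0\quad\text{for all } c\in H^1(F,\Q_p(n))\;,
\end{equation*}
where $\log_v:H^1(F_v,\Q_p(n))\xrightarrow{\sim}F_v$ is the Bloch-Kato logarithm.
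\item A \emph{Tate presentation} of $x$ over a dense open $U\subset X$. This is an expression of the Chern character of $x$ as a product of two extensions of mixed Tate local systems (Definition~\ref{pres}). For $n=2$ one gets it by writing $x$ as a sum of symbols.
\end{itemize}
Since $H^1(F_v,\Q_p(n))=0$ for $v\nmid p$, the first item is the exact analogue of an idele class character. By the theorems of Borel and Soul\'e~\cite{Bor,Sou81}, global logs form a space of dimension at least $r_1+r_2$ for even $n$ and at least $r_2$ for odd $n$. In contrast with weight $1$, no splitting of the Hodge filtration has to be chosen.

Let $V$ be the rational $p$-adic Tate module of the Albanese variety of $X$. The element $x$ has an \'etale regulator $\reg(x)\in H^1(F,V^\ast(n))$, and a zero-cycle $z=\sum z_PP$ of degree $0$ has an Abel-Jacobi class $\alpha(z)\in H^1_f(F,V)$. \nekovar's construction by mixed extensions, in the generality given to it by Balakrishnan and Dogra~\cite{BD}, produces from these two classes a number $h_{\Nek}(\reg(x),\alpha(z))\in\Q_p$. On the other hand, a Tate presentation determines one-forms $\eta_v$, whose coefficients are iterated integrals of forms $d\log f$, and constants $\per_v(\tau_P)$, which are $p$-adic periods of mixed Tate representations. We put
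\begin{equation}\label{hCG}
 h_{\CG}(x,z)=\sum_{v|p}t_v\Big(\int_z\eta_v+\sum_P z_P\per_v(\tau_P)\Big)\;.
\end{equation}
The representation $V$ plays no part in this expression.

\begin{theorem}\label{mainthm}
Let $X$ have any dimension and any reduction, and let $n\ge 2$. Every $x\in K_{2n-2}(X)$ has a Tate presentation over some dense open $U\subset X$. For every such presentation, every global log of weight $n$ and every zero-cycle $z$ of degree $0$ on $U$,
\begin{equation*}
 h_{\Nek}(\reg(x),\alpha(z))=h_{\CG}(x,z)\;.
\end{equation*}
\end{theorem}

Any zero-cycle can be moved into $U$, so the condition on the support is harmless. We also show that all the data in~\eqref{hCG} can be taken from the cohomology of hyperplane arrangements. In weight $2$ they can be written down directly, in terms of Coleman's dilogarithm~\cite{Col}.

\begin{theorem}\label{K2thm}
Let $X$ be a curve and let $x\in K_2(X)$ have image $\sum_i\{f_i,g_i\}$ in $K_2(F(X))$. Let $z=\sum z_PP$ be a divisor of degree $0$, supported on rational points at which all $f_i$ and $g_i$ are units. Write
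\begin{equation}\label{steinberg}
 \sum_{P,i}z_P\,f_i(P)\otimes g_i(P)=\sum_j m_j\,u_j\otimes(1-u_j)
 \quad\text{in } F^\times\otimes F^\times\otimes\Q\;,
\end{equation}
as one can because $K_2(F)$ vanishes rationally. Then
\begin{equation*}
 h_{\Nek}(\reg(x),\alpha(z))=\sum_{v|p}t_v\Big(\int_z\sum_i\log g_i\;d\log f_i+\sum_j m_j\Li_2(u_j)\Big)\;.
\end{equation*}
\end{theorem}

In particular, the right hand side depends only on the class of $z$ in the jacobian and vanishes when this class is torsion. The formula also shows that the pairing is not identically zero, already for an elliptic curve over $\Q$ (Proposition~\ref{example}). We do not treat the pairing between two elements that both lie in higher $K$-groups.

A real valued height pairing for higher cycles was constructed by Burgos Gil and Goswami~\cite{BG}. On the $p$-adic side, the formulas of \cite{CdS,Bes00,BdJ} for $K_2$ and $K_4$ of curves concern the regulator of $x$, which is the input of the height. The idea of letting a mixed extension vary in a unipotent local system is taken from Kim~\cite{Kim} and from~\cite{BD}. To construct presentations we combine Beilinson's basic lemma~\cite{Bei} with Nori's cellular filtrations~\cite{Nor}. The use of configurations of hyperplanes to represent Chern classes goes back to Beilinson, MacPherson and Schechtman~\cite{BMS}.

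The two heights are defined in Sections~\ref{sec:CG} and~\ref{sec:Nek}. In Section~\ref{sec:int} we observe that the Chern character of $x$ is a product of extensions in two ways, once through $V$ and once through the Tate presentation. Comparing them gives a local system on $U$, and Griffiths transversality computes the differential of its local height. Presentations are constructed in Section~\ref{sec:arr}, and the two theorems are deduced in Section~\ref{sec:end}.

\section{The Coleman-Gross height in higher weight}
\label{sec:CG}

Cohomology is continuous \'etale cohomology, and derived categories are taken on the pro-\'etale site. We write
\begin{equation*}
 \ch:K_{2n-2}(U)\to H^2(U,\Q_p(n))
\end{equation*}
for the Chern character, a nonzero rational multiple of the Chern class $c_n$ of~\cite{Sou79}. It sends $\{f,g\}$ to the product $(f)\cup(g)$ of Kummer classes. By~\cite{Bor}, $K_{2n-2}$ of a number field vanishes. Hence
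\begin{equation}\label{borel}
 \ch(x)(P)=0\quad\text{for every closed point } P\in X\;.
\end{equation}

The letter $K$ denotes a finite extension of $\Q_p$. We use the branch $\log p=0$, both for integration and for the embedding $B_{\textup{st}}\subset B_{\textup{dR}}$. The Hodge-Tate weight of $\Q_p(j)$ is $j$, and we identify $\ddr(\Q_p(j))$ with $K$, placed in filtration degree $-j$. Recall that de Rham representations are potentially semi-stable~\cite{Ber}.

\begin{lemma}\label{deRham}
An extension of a de Rham representation $M$ with Hodge-Tate weights $<j$ by a sum of copies of $\Q_p(j)$ is de Rham.
\end{lemma}
\begin{proof}
The graded pieces of $B_{\textup{dR}}^+\otimes M^\ast(j)$ are sums of $\mathbb{C}_p(i)$ with $i\ge1$. By Tate's theorem $H^1(K,B_{\textup{dR}}^+\otimes M^\ast(j))=0$.
\end{proof}

A $\Q_p$-local system $\bM$, or a Galois representation, is \emph{mixed Tate} if it has a finite decreasing filtration $\bM^{\ge j}$ for which $\gr^j\bM$ is a direct sum of copies of $\Q_p(j)$. The $j$ that occur are its \emph{twists}, and $\bM$ is \emph{positive} if they are all $\ge1$. The filtration is unique, morphisms are strict for it, and subquotients of mixed Tate objects are mixed Tate. By the lemma, a mixed Tate representation $M$ over $K$ is de Rham. Its two filtrations are opposite, so that
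\begin{equation}\label{hodgesplit}
 \ddr(M)=\bigoplus_j D_j\;,\qquad D_j=\Fil^{-j}\cap\ddr(M^{\ge j})\cong\ddr(\gr^jM)\;.
\end{equation}

Let $M$ be positive and let $E$ be the extension of $\Q_p$ by $M$ with class $\epsilon\in H^1(K,M)$. The element $1$ has a unique lift $e^H\in\Fil^0\ddr(E)$. Over a finite Galois extension that makes $E$ semi-stable it also has a unique lift $e\in\dst(E)^{\varphi=1}$, because the slopes of $\dst(M)$ are negative. By uniqueness $e$ descends to $\ddr(E)$. We set
\begin{equation}\label{logdef}
 \log\epsilon=e^H-e\in\ddr(M)\;,
\end{equation}
and we write $L_j(\epsilon)$ for its component in $D_j$. For $M=\Q_p(n)$ this is the Bloch-Kato logarithm, and for the Kummer class of $u\in K^\times$ it is $\log u$ (see \cite[1.35]{Nek}).

Now let $U$ be a smooth, geometrically connected variety over $K$. Vologodsky \cite[Theorem~B]{Vol} constructs a canonical parallel transport $\gamma_{P,Q}$ between the fibers of any unipotent connection on $U$. It is functorial in the connection and in $U$. (He takes $p$ odd. For $p=2$ we use the path singled out by the same conditions, which exists by~\cite{BL}.) A \emph{Vologodsky function} is the result of applying an algebraic linear form to a section that is invariant under $\gamma$. A closed one-form with such coefficients has a primitive of the same kind, unique up to a constant, and on curves with good reduction this is Coleman's integral~\cite{Bes05}. The following proposition collects what we quote from relative $p$-adic Hodge theory. A local system is called \emph{constant} if it comes from the base field.

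\begin{proposition}\label{relative}
Let $\bM$ be an iterated extension of constant local systems on $U$, with a de Rham stalk at one closed point.
\begin{enumerate}
\item All stalks are de Rham, and the spaces $\ddr(\bM_P)$ are the fibers of an algebraic vector bundle $\DD(\bM)$. This bundle has a unipotent connection and a filtration by subbundles with $\nabla\Fil^i\subset\Fil^{i-1}\otimes\Omega^1$. The functor $\DD$ is exact and commutes with tensor products and pullbacks.
\item After a finite extension of $K$, the map $\gamma_{P,Q}$ sends $\dst(\bM_P)$ to $\dst(\bM_Q)$ and commutes with $\varphi$. It also commutes with $N$ if $\bM$ is the restriction of an extension of two constant systems on a smooth compactification of $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first part is the rigidity theorem of~\cite{LZ} together with \cite[Theorem~1.1]{DLLZ}. For the second we may pull back to a curve through $P$ and $Q$, and enlarge $K$ so that this curve, with its punctures and the two points, has a semi-stable model. Let $\bE$ be the universal unipotent local system pointed at $P$, of sufficiently large length. Then $\DD(\bE)$ is the universal unipotent connection~\cite{Bet}, and the comparison theorem of~\cite{AIK} identifies $\dst(\bE_Q)$ with the log crystalline space of paths from $P$ to $Q$. By its construction \cite[1.22]{Vol}, $\gamma=\gamma_{P,Q}$ lies in this space and satisfies $\varphi\gamma=\gamma$ and $N\gamma\in W_{-2}$. Applying $\DD$ to the monodromy map $\bE\otimes\bM_P\to\bM$, we see that transport in $\DD(\bM)$ is obtained by inserting $\gamma$ into the morphism of $(\varphi,N)$-modules
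\begin{equation*}
 \dst(\bE_Q)\otimes\dst(\bM_P)\to\dst(\bM_Q)\;.
\end{equation*}
Under the last hypothesis this morphism factors through the paths on the compactification modulo the square of the augmentation ideal, so it kills $W_{-2}$.
\end{proof}

Suppose that $U$ is defined over $F$, that $K=F_v$, and that $\bM$ is mixed Tate on $U$. The decomposition~\eqref{hodgesplit} holds for $\DD(\bM)$, with trivial bundles $\DD_j$ as summands. The connection preserves $\DD(\bM^{\ge j})$ and satisfies Griffiths transversality. It therefore has the form
\begin{equation}\label{conn}
 \nabla=d+\sum_j\omega_j\;,\qquad\omega_j:\DD_j\to\DD_{j+1}\otimes\Omega^1\;.
\end{equation}

\begin{lemma}\label{ode}
Let $\bT$ be positive mixed Tate on $U$, let $a\in H^1(U,\bT)$, and let $\omega_j$ be the matrices~\eqref{conn} of the extension with class $a$. The functions $L_j(P)=L_j(a(P))$ are Vologodsky functions. With $L_0=-1$ they satisfy
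\begin{equation*}
 dL_{j+1}=-\omega_jL_j\qquad(j\ge0)\;.
\end{equation*}
For any mixed Tate system on $U$, the entries of the $\omega_j$ are $\Q_p$-linear combinations of forms $d\log f$ with $f\in\OO(U)^\times$.
\end{lemma}
\begin{proof}
By Proposition~\ref{relative} and the uniqueness of $e$ we have $\gamma_{P,Q}\,e(P)=e(Q)$. The component of $e$ in $\DD_j$ is $-L_j$, so the equations say that $\nabla e=0$. In particular the Kummer class of $f$ has $\omega_0=d\log f$. In general an entry of $\omega_j$ comes from a twist of an extension of $\Q_p$ by $\Q_p(1)$. As $\operatorname{Pic}(U)$ is finitely generated, such an extension is, modulo constant ones, a linear combination of Kummer classes.
\end{proof}

\begin{definition}\label{pres}
A \emph{Tate presentation} of $x\in K_{2n-2}(X)$ over $U$ consists of an exact sequence of mixed Tate local systems
\begin{equation*}
 0\to\Q_p(n)\to\bB\to\bT\to0
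\end{equation*}
on $U$, where the twists of $\bT$ lie between $1$ and $n-1$, and of a class $a\in H^1(U,\bT)$ whose coboundary $\partial a\in H^2(U,\Q_p(n))$ equals $\ch(x)|_U$.
\end{definition}

For $v|p$ the class $a$ gives $\omega_0,\dots,\omega_{n-2}$ and $L_0,\dots,L_{n-1}$, while $\bB$ gives the row vector $\omega_{n-1}$. We define
\begin{equation*}
 \eta_v=\omega_{n-1}L_{n-1}\;.
\end{equation*}
This form is closed. For curves there is nothing to prove, and in general it will follow from Proposition~\ref{key}. Lemma~\ref{ode} expands its integral as
\begin{equation*}
 \int_Q^P\eta_v=\sum_{j=0}^{n-1}(-1)^{n-1-j}\Big(\int_Q^P\omega_{n-1}\omega_{n-2}\cdots\omega_j\Big)L_j(Q)\;,
\end{equation*}
where the rightmost form is integrated first.

\begin{definition}\label{defCG}
Let $z=\sum z_PP$ have degree $0$, with all $P\in U(F)$. By~\eqref{borel}, each $a(P)$ has a lift $\tau_P\in H^1(F,\bB_P)$. Let $\per_v(\tau_P)\in F_v$ be $L_n$ of its restriction to $F_v$. The \emph{Coleman-Gross height} $h_{\CG}(x,z)$ is given by~\eqref{hCG}.
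\end{definition}

Two lifts differ by an element of $H^1(F,\Q_p(n))$, so their choice does not matter. If the points of $z$ become rational only over a finite extension $F'$, we apply the definition over $F'$ with
\begin{equation}\label{extend}
 t_{v'}=[F':F]^{-1}\,t_v\circ\operatorname{Tr}_{F'_{v'}/F_v}\qquad(v'|v)\;.
\end{equation}
This is a global log because the Bloch-Kato logarithm turns corestriction into trace.

The original Coleman-Gross height has the same shape. There $\eta_v$ is a differential of the third kind with residue divisor $y$, and the places away from $p$ contribute $\sum_{v\nmid p}\ell_v(\pi_v)(y,z)_v$, where $(y,z)_v$ is the intersection number. If $u\in F^\times\otimes\Q$ satisfies $\ord_vu=-(y,z)_v$ for all $v\nmid p$, this contribution equals $\sum_{v|p}t_v(\log_vu)$, and $\log_vu$ is the period of the Kummer class of $u$.

\section{The \nekovar\ height in higher weight}
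\label{sec:Nek}

We begin with the local term. Let $K$ be a finite extension of $F_v$, with $v|p$. Recall from \cite[3.11]{BK} that $\dcr(V)^{\varphi=1}=0$, that the subspaces $H^1_e$, $H^1_f$ and $H^1_g$ of $H^1(K,V)$ coincide, and that they contain the Kummer classes of points. This holds for any reduction.

Consider de Rham representations $M$ equipped with a positive mixed Tate subrepresentation $M^t$ such that $M/M^t$ is a sum of copies of $V$, possibly empty. Morphisms are required to respect $M^t$. Let $E$ be the extension with class $\epsilon\in H^1_g(K,M)$. By the facts just recalled, $1$ has a unique lift to $\dcr(E/M^t)^{\varphi=1}$. As before, this lifts uniquely to a $\varphi$-invariant vector $e$ in $\dst(E)$ over a finite extension, and $e$ descends to $\ddr(E)$. The lift $e^H$ is now unique only modulo $\Fil^0\ddr(M)$, so~\eqref{logdef} defines a map
\begin{equation*}
 \log:H^1_g(K,M)\to\ddr(M)/\Fil^0\;.
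\end{equation*}
It is compatible with extension of $K$, and it is functorial in $M$, hence linear.

Suppose in addition that we are given $\Q_p(n)\subset M^t$ and that the Hodge-Tate weights of $M/\Q_p(n)$ are less than $n$. Then
\begin{equation*}
 \ddr(E)=\ddr(\Q_p(n))\oplus\Fil^{1-n}\ddr(E)\;,
\end{equation*}
and likewise for $M$. Let $\lambda$ be the projection onto the first summand, which is $K$. It kills $\Fil^0$, and we define
\begin{equation}\label{theta}
 \theta(\epsilon)=\lambda(\log\epsilon)=-\lambda(e)\in K\;.
\end{equation}
By Lemma~\ref{deRham}, $\theta(\epsilon)$ is defined for every $\epsilon\in H^1(K,M)$ whose image in $H^1(K,M/\Q_p(n))$ is de Rham. The construction gives at once:

\begin{lemma}\label{thetaprop}
The map $\theta$ is linear, and it is preserved by morphisms that are the identity on $\Q_p(n)$. If $M=M^t$, then $\theta=L_n$. In particular $\theta$ restricts to the Bloch-Kato logarithm on $H^1(K,\Q_p(n))$.
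\end{lemma}

A global class $\beta\in H^1(F,V^\ast(n))$ corresponds to an extension
\begin{equation}\label{extB}
 0\to\Q_p(n)\to B\to V\to0
\end{equation}
whose coboundary is cup product with $\beta$. The weights of $V$ are $0$ and $1$, and $n\ge2$, so the above applies to $B$ with $B^t=\Q_p(n)$. Let $\alpha\in H^1_f(F,V)$ satisfy $\beta\cup\alpha=0$. A lift $\epsilon\in H^1(F,B)$ of $\alpha$ is a \emph{mixed extension}: the corresponding representation $E$ has graded pieces $\Q_p$, $V$ and $\Q_p(n)$.

\begin{definition}
The \emph{\nekovar\ height} is $h_{\Nek}(\beta,\alpha)=\sum_{v|p}t_v(\theta(\epsilon|_{F_v}))$.
\end{definition}

By Lemma~\ref{thetaprop} it does not depend on $\epsilon$, it is linear in $\alpha$, and it is unchanged by the base extension~\eqref{extend}. It is also additive in $\beta$. Indeed, let $\epsilon$ and $\epsilon'$ be lifts of $\alpha$ to $B$ and $B'$. In the amalgamated sum of $B$ and $B'$ along $\Q_p(n)$, the class $\epsilon+\epsilon'$ lifts $(\alpha,\alpha)$. It therefore comes from the preimage of the diagonal of $V\oplus V$, which is the Baer sum, and the lemma applies again.

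Let us relate this to the usual description. In \cite[\S4]{Nek} and~\cite{BD} the local height of a crystalline mixed extension is obtained by comparing the Frobenius splitting with the Hodge filtration, after choosing a complement to $\Fil^0$ in the middle graded piece. For the dual mixed extension $E^\ast(n)$ the middle piece is $V^\ast(n)$, whose $\Fil^0$ is zero, so there is no choice to make. The Hodge lift of $1$ to $\ddr(E^\ast(n))$ is $\lambda$, and the Frobenius equivariant projection to $\ddr(\Q_p(n))$ is evaluation at $e$. Up to the sign convention, one thus gets~\eqref{theta}.

We now specify the classes to be paired. A point $b\in X(F)$ gives a map from $X$ to its Albanese variety. Pulling back multiplication by the powers of $p$ we get a class
\begin{equation*}
 \kappa\in H^1(X,V)\;,\qquad\kappa(P)=\alpha(P-b)\;,
\end{equation*}
whose restriction to $\Xbar$ identifies $V^\ast$ with $H^1(\Xbar,\Q_p)$. Since $H^2(\Xbar,\Q_p(n))$ has weight $2-2n\ne0$, it has no Galois invariants. So $\ch(x)$ has an image in the term $E_2^{1,1}=H^1(F,V^\ast(n))$ of the Hochschild-Serre spectral sequence. This image is $\reg(x)$. By multiplicativity of the spectral sequence, $\beta\cup\kappa$ has image $\pm\beta$ with a universal sign, and we normalize the identification of $E_2^{1,1}$ so that the sign is $+$.

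\begin{lemma}\label{kappa}
We have $\reg(x)\cup\kappa=\ch(x)$ in $H^2(X,\Q_p(n))$.
\end{lemma}
\begin{proof}
The difference vanishes in $E_2^{0,2}$ and in $E_2^{1,1}$, so it comes from $H^2(F,\Q_p(n))$. It vanishes at $b$, by~\eqref{borel} and because $\kappa(b)=0$.
\end{proof}

It follows from the lemma and~\eqref{borel} that $\reg(x)\cup\alpha(z)=0$ for every $z$ of degree $0$, as this may be checked after a finite extension of $F$. The left hand side of Theorem~\ref{mainthm} is therefore always defined.

\section{The local height as a $p$-adic integral}
\label{sec:int}

Fix $b\in X(F)$ and a Tate presentation $(\bB,\bT,a)$ of $x$ over $U$. Let $B$ be the extension~\eqref{extB} for $\beta=\reg(x)$, viewed as a constant local system. Let $\bD$ be the amalgamated sum of $\bB$ and $B$ along $\Q_p(n)$. It sits in an exact sequence
\begin{equation*}
 0\to\Q_p(n)\to\bD\to\bT\oplus V\to0\;.
\end{equation*}
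By Definition~\ref{pres} and Lemma~\ref{kappa}, the coboundary of $(a,-\kappa)$ is $\ch(x)-\ch(x)=0$. We may thus choose
\begin{equation}\label{mu}
 \mu\in H^1(U,\bD)\quad\text{lifting }(a,-\kappa)\;.
\end{equation}
Let $v|p$ and $K=F_v$. For $P\in U(\overline K)$ the classes $a(P)$ and $\kappa(P)$ are de Rham. Taking $\bD_P^t=\bB_P$, we get from~\eqref{theta} a function
\begin{equation*}
 \Theta_v:U(\overline K)\to\overline K\;,\qquad\Theta_v(P)=\theta(\mu(P))\;.
\end{equation*}

\begin{proposition}\label{key}
The function $\Theta_v$ is a Vologodsky function and $d\Theta_v=-\eta_v$.
\end{proposition}
\begin{proof}
Let $\bM$ be the extension of $\Q_p$ by $\bD$ with class $\mu$, restricted to $U_K$. Its stalks are de Rham by Lemma~\ref{deRham}, so Proposition~\ref{relative} applies. The quotient $\bA=\bM/B$ is the extension with class $a$. The quotient $\bM/\bB$ is the extension of $\Q_p$ by $V$ with class $-\kappa$, and it is defined on all of $X$.

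The vector $e(P)$ is the only $\varphi$-invariant lift of $1$ whose image in $\dst((\bM/\bB)_P)$ is killed by $N$. By Proposition~\ref{relative}(2), applied to $\bM$ and to $\bM/\bB$, these conditions are preserved by $\gamma_{P,Q}$. Hence $\gamma_{P,Q}\,e(P)=e(Q)$. The projections $\lambda$ are the fibers of an algebraic map $\lambda:\DD(\bM)\to\OO$ with kernel $\Fil^{1-n}$. So $\Theta_v=-\lambda(e)$ is a Vologodsky function, and since $\nabla e=0$,
\begin{equation*}
 d\Theta_v=-\psi(e)\;,\qquad\text{where }\psi(s)=d(\lambda s)-\lambda(\nabla s)\;.
\end{equation*}
The map $\psi:\DD(\bM)\to\Omega^1$ is $\OO$-linear. We compute it on three subbundles.
\begin{itemize}
\item On $\Fil^{2-n}$ it vanishes, because for $s\in\Fil^{2-n}$ both $s$ and $\nabla s$ lie in $\Fil^{1-n}$.
\item On $\DD(B)$ it vanishes, because $B$ is constant and so $\lambda$ is horizontal there.
\item On $\DD(\bB)$, where $\lambda$ is the projection to $\DD_n$, formula~\eqref{conn} gives $\psi(s)=-\omega_{n-1}s_{n-1}$. Here $s_{n-1}$ is the component of $s$ in $\DD_{n-1}$.
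\end{itemize}
Now $\gr^{n-1}\bB=\gr^{n-1}\bT=\gr^{n-1}\bA$, so we can form the composition
\begin{equation*}
 \psi':\DD(\bM)\to\DD(\bA)\to\DD_{n-1}\xrightarrow{-\omega_{n-1}}\Omega^1\;.
\end{equation*}
It has the same three restrictions as $\psi$. The three subbundles span $\DD(\bM)$, since the last two span $\DD(\bD)$, and the first contains $\Fil^0$, which maps onto $\DD(\Q_p)$. Thus $\psi=\psi'$. The image of $e$ in $\DD(\bA)$ is the $\varphi$-invariant lift of $1$, whose component in $\DD_{n-1}$ is $-L_{n-1}$. We conclude that $\psi(e)=\omega_{n-1}L_{n-1}=\eta_v$.
\end{proof}

\section{Presentations in terms of hyperplane arrangements}
\label{sec:arr}

For general $n$ we have no description of $K_{2n-2}(F(X))$ by symbols. We obtain presentations directly from the homology of the general linear group.

Let $k$ be a field of characteristic $0$ and let $H$ and $H'$ be finite unions of $k$-rational hyperplanes in $\PP^d$. The geometric cohomology groups
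\begin{equation}\label{arrcoh}
 H^i(\PP^d-H,\,H'-H;\,\Q_p)
\end{equation}
are mixed Tate. Indeed, by blowing up the intersections of the hyperplanes in order of increasing dimension one gets a normal crossings model, in which the cohomology of each stratum is spanned by cycles defined over $k$~\cite{DP}. The weight spectral sequence then shows that the weight $2j$ part of~\eqref{arrcoh} is a sum of copies of $\Q_p(-j)$, and that there are no odd weights. A family of such arrangements over $U$ with constant combinatorial type gives in the same way a mixed Tate local system, compatibly with base change. Let $\Arr(U)$ be the abelian category of subquotients of finite sums of Tate twists of these local systems.

\begin{proposition}\label{exist}
Every $x\in K_{2n-2}(X)$ has a Tate presentation over a dense open $U$ for which $\bB$ and the extension $\bA$ with class $a$ lie in $\Arr(U)$. Moreover, for every finite $F'/F$ and every $P\in U(F')$, the lift $\tau_P$ can be chosen to be an extension in $\Arr(F')$.
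\end{proposition}

With these choices all the constants in~\eqref{hCG} are read off from the Hodge filtration and the Frobenius on the de Rham cohomology of arrangements over number fields. They are $p$-adic counterparts of Aomoto's polylogarithms.

We need two lemmas. Fix a projective space over $k$. A \emph{linear variety} is a subvariety $\Lambda-H$, where $\Lambda$ is a finite union of $k$-rational linear subspaces and $H$ is a nonempty finite union of $k$-rational hyperplanes. A \emph{linear map} between two of these is a restriction of a projective linear transformation.

\begin{lemma}\label{basic}
Let $Y$ be a linear variety of dimension $\le d$ and let $Z\subset Y$ be a closed linear subvariety of dimension $<d$. Then $Z$ is contained in a closed linear subvariety $Z'$ of dimension $<d$ such that the geometric cohomology of $(Y,Z')$ is concentrated in degree $d$ and is a direct sum of groups~\eqref{arrcoh}.
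\end{lemma}
\begin{proof}
We follow Beilinson's argument \cite[Lemma~3.3]{Bei}. The case $d=0$ is trivial. Enlarge $Z$ so that it contains the components of dimension $<d$ and the pairwise intersections of components, and so that it meets each $d$-dimensional component in a union of hyperplanes. The relative cohomology is then a sum over the $d$-dimensional components, so we may assume that $Y=\PP^d-H$ and $Z=H'-H$.

Let $i:Y-Z\to Y$ and $j:Y\to\PP^d$ be the inclusions. They are affine, so $\mathcal F=Rj_\ast i_!\Q_p[d]$ is perverse. For a general hyperplane $H''$, which can be taken $k$-rational, this direct image commutes with restriction to $H''$. Put $Z'=Z\cup(H''\cap Y)$. Over $\overline k$ we then have
\begin{equation*}
 H^{d+q}(Y,Z')=H^q_c(\PP^d-H'',\mathcal F)\;.
\end{equation*}
Both $Y$ and $\PP^d-H''$ are affine. By Artin's theorem the left side vanishes for $q>0$ and the right side for $q<0$.
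\end{proof}

A \emph{linear complex} $Y_\bullet$ is a bounded chain complex whose terms are finite formal sums of linear varieties and whose differentials are integral combinations of linear maps. If $k=F(X)$, it spreads out over a small open $U\subset X$. For a variety, a pair or a complex over $U$ we write $C(\,\cdot\,)$ for the derived direct image of $\Q_p$ on $U$. We compute it with functorial flasque resolutions and pass to total complexes.

\begin{lemma}\label{cells}
If $Y_\bullet$ is a linear complex over $F(X)$ and $U$ is small enough, then $C(Y_\bullet)$ is isomorphic in the derived category to a bounded complex $M^\bullet$ in $\Arr(U)$.
\end{lemma}
\begin{proof}
Using Lemma~\ref{basic}, by descending induction on $q$ and, for fixed $q$, on $d$, choose closed linear filtrations $\emptyset=Y_q^{-1}\subset Y_q^0\subset Y_q^1\subset\cdots$ of $Y_q$ with the following properties. The dimension of $Y_q^d$ is at most $d$, the pair $(Y_q^d,Y_q^{d-1})$ is as in that lemma, and every map occurring in the differential sends $Y_{q+1}^d$ into $Y_q^d$. Shrink $U$ so that the finitely many linear subspaces involved have constant combinatorial type. Filter $C(Y_\bullet)$ by
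\begin{equation*}
 \Phi^s=\bigoplus_qC(Y_q,Y_q^{s-q-1})[-q]\;.
\end{equation*}
The cohomology of $\Phi^s/\Phi^{s+1}$ is concentrated in degree $s$, where it is an object $M^s$ of $\Arr(U)$. The connecting maps make $M^\bullet$ a complex. The subcomplex of $C(Y_\bullet)$ given in degree $s$ by $\Phi^s\cap d^{-1}\Phi^{s+1}$ maps quasi-isomorphically to both $C(Y_\bullet)$ and $M^\bullet$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
Start with an affine open $U$ and put $m=2n-2$. For some $r>m$ the Hurewicz image of $x$ is a primitive class in $H_m(G,\Q)$, where $G=\GL_r(\OO(U))$. Represent it by a cycle $c$ on a finite $m$-dimensional semi-simplicial subset $S$ of the nerve of $G$. The standard representation defines a vector bundle $\mathcal V$ on $S\times U$. By definition, $c_n(x)$ is the slant product of $c_n(\mathcal V)$ with $c$. Since $c$ is primitive and $\mathcal V$ is trivial over a vertex, any product of two or more Chern classes of positive degree has slant product $0$ with $c$. Consequently, \emph{the slant product of the Segre class $s_n(\mathcal V)$ with $c$ is $\pm c_n(x)$}.

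Put $w=r+n-1$ and consider the projective spaces over $U$
\begin{equation*}
 \PP=\PP(\OO^r\oplus\OO^w)\;,\qquad\PP'=\PP(\OO^r)\;,\qquad\PP''=\PP(\OO^w)\;,
\end{equation*}
where $G$ acts on the summand $\OO^r$. Let $\PP_S$, $\PP'_S$ and $\PP''_S$ be the associated projective bundles over $S\times U$. Define
\begin{equation*}
 C_1=C(\PP_S,\PP''_S)\;,\qquad C_2=C(\PP'_S)\;,\qquad C=\operatorname{Cone}(C_1\to C_2)[-1]\;.
\end{equation*}
The cohomology sheaves of $C_1$ lie in degrees $\ge2w$, and those of $C_2$ lie in degrees $\le m+2r-2=2w-2$. Hence
\begin{align*}
 \mathcal H^{2w}(C)(w)&=\mathcal H^{2w}(C_1)(w)=H^0(S,\Q_p)\;,\\
 \mathcal H^{2w-1}(C)(w)&=\mathcal H^{2w-2}(C_2)(w)=H^m(S,\Q_p)(n)\;.
\end{align*}
Two consecutive cohomology sheaves of a complex are joined by a canonical morphism of degree $2$. In our case it is induced, up to sign, by $C_1\to C_2$. Composing it with the constant function $1$ and with evaluation on $c$ we get a class
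\begin{equation}\label{kinv}
 \Q_p\xrightarrow{1}\mathcal H^{2w}(C)(w)\to\mathcal H^{2w-1}(C)(w)[2]\xrightarrow{c}\Q_p(n)[2]\;.
\end{equation}
To identify it, let $\zeta=c_1(\OO(1))\in H^2(\PP_S,\Q_p(1))$. The power $\zeta^w$ vanishes on $\PP''_S=S\times\PP^{w-1}_U$, so it lifts to $H^{2w}(U,C_1(w))=H^0(S,\Q_p)$. Restricting to a geometric fiber shows that the lift is $1$. Thus, up to sign, \eqref{kinv} is obtained by restricting $\zeta^{r-1+n}$ to $\PP'_S$, integrating over the fibers $\PP^{r-1}$, and taking the slant product with $c$. The fiber integral is $\pm s_n(\mathcal V)$. So \eqref{kinv} equals $\pm c_n(x)$.

Next we check that $C$ comes from a linear complex. By descending induction on the dimension of a simplex $\sigma\in S$, choose a finite set of hyperplanes of $\PP$ over $F(X)$ with empty intersection, in such a way that each face map carries the set for $\sigma$ into the set for that face. Replace each copy of $\PP$, $\PP'$ and $\PP''$ by the alternating \v Cech complex of its covering by the complements of these hyperplanes. The total complex of $\PP'_S\sqcup\PP''_S\to\PP_S$ becomes a linear complex $Y_\bullet$, and $C(Y_\bullet)\cong C$ for small $U$.

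Let $M^\bullet$ be the complex of Lemma~\ref{cells}. The middle arrow in~\eqref{kinv} is, up to sign, the class of the $w$th twist of
\begin{equation*}
 0\to\mathcal H^{2w-1}(C)\to M^{2w-1}/dM^{2w-2}\to\ker(d|M^{2w})\to\mathcal H^{2w}(C)\to0\;.
\end{equation*}
Pulling back, pushing out and rescaling, we represent $\ch(x)|_U$ by an exact sequence
\begin{equation}\label{yoneda}
 0\to\Q_p(n)\to\bB\to\bA\to\Q_p\to0
\end{equation}
in $\Arr(U)$. Choose a line in $\gr^0\bA$ that maps onto $\Q_p$. Replace $\bA$ by the preimage of this line in $\bA^{\ge0}$, and $\bB$ by the preimage of the new $\bA$. Then choose a complement to $\Q_p(n)$ in $\gr^n\bB$. Divide $\bB$ by the preimage of this complement in $\bB^{\ge n}$, and $\bA$ by the image of that preimage. These steps do not change the class of~\eqref{yoneda} in $\Ext^2_{\Arr(U)}(\Q_p,\Q_p(n))$. After them the twists of $\bT=\bB/\Q_p(n)$ lie between $1$ and $n-1$, so we have a Tate presentation.

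For the last assertion we must show that the fiber of~\eqref{yoneda} at $P$ vanishes in $\Ext^2_{\Arr(F')}(\Q_p,\Q_p(n))$. Since $K_m(F')=0$ and $r>m$, homological stability~\cite{Sus} shows that $c(P)$ is a boundary in the nerve of $\GL_r(F')$. Choose a finite $(m+1)$-dimensional subset $S'$ of this nerve which contains the image of $S$ and in which $c(P)$ bounds. Repeat the construction for $S'$ over $F'$, with hyperplanes and filtrations containing the images of those already chosen for the fiber at $P$. We get a complex $C'$, and the natural map $C'\to C_P$ is represented by a map of complexes in $\Arr(F')$.

The induced map $\mathcal H^{2w-1}(C')(w)\to\Q_p(n)$ is zero, since it factors through the evaluation of $H^m(S',\Q_p)$ on $c(P)$. On the other hand, $\mathcal H^{2w}(C')(w)$ is an extension of $H^0(S',\Q_p)$ by $H^{m+1}(S',\Q_p)(n)$. Let $R$ be the preimage in it of the constant functions. By naturality of the degree $2$ morphism, our class dies in $\Ext^2_{\Arr(F')}(R,\Q_p(n))$. It therefore comes from
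\begin{equation*}
 \Ext^1_{\Arr(F')}\big(H^{m+1}(S',\Q_p)(n),\Q_p(n)\big)\;.
\end{equation*}
This group is zero, because a mixed Tate object with a single twist is semisimple.
\end{proof}

\section{Completion of the proofs}
\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Presentations exist by Proposition~\ref{exist}. Fix any one of them. After the base extension~\eqref{extend} we may assume that $X$ has a rational point $b$ and that the points of $z$ are rational. Choose $\mu$ as in~\eqref{mu} and $\tau_P$ as in Definition~\ref{defCG}.

In $H^1(F,\bD_P)$ the class $\tau_P-\mu(P)$ lifts $(0,\kappa(P))\in H^1(F,\bT_P\oplus V)$. As $\bD_P/B=\bT_P$, it is the image of a class $\epsilon_P\in H^1(F,B)$, and $\epsilon_P$ lifts $\kappa(P)$. Therefore $\epsilon=\sum z_P\epsilon_P$ is a mixed extension for the pair $(\reg(x),\alpha(z))$. For each $v|p$, Lemma~\ref{thetaprop} and Proposition~\ref{key} give
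\begin{equation*}
 \theta(\epsilon|_{F_v})=\sum_Pz_P\big(\per_v(\tau_P)-\Theta_v(P)\big)
 =\sum_Pz_P\per_v(\tau_P)+\int_z\eta_v\;.
\end{equation*}
Apply $t_v$ and sum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{K2thm}]
For a unit $f$ let $0\to\Q_p(2)\to\bB_f\to\Q_p(1)\to0$ be the twist of its Kummer extension. The coboundary of $(g)$ is $(f)\cup(g)$. Let $U$ be the complement of the zeros and poles of the $f_i$ and $g_i$. The map $K_2(U)\to K_2(F(X))$ is injective, by localization and the vanishing of $K_2$ of number fields. So we get a Tate presentation of $x$ over $U$ by taking for $\bB$ the amalgamated sum of the $\bB_{f_i}$, and $a=((g_i))_i$. For this presentation $\eta_v=\sum\log g_i\,d\log f_i$.

For $u,u'\in F^\times$ choose a lift $\tau\in H^1(F,\bB_u)$ of $(u')$ and put $\pair{u,u'}=\sum_vt_v(\per_v\tau)$. This is well defined and bilinear, by the argument given for $h_{\Nek}$ with $\Q_p(1)$ in place of $V$. The periods in~\eqref{hCG} contribute $\sum_{P,i}z_P\pair{f_i(P),g_i(P)}$. In view of~\eqref{steinberg} it remains to prove that
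\begin{equation}\label{dilog}
 \pair{u,1-u}=\sum_{v|p}t_v(\Li_2(u))\;.
\end{equation}
On $\PP^1_\Q-\{0,1,\infty\}$, with coordinate $s$, the Steinberg relation allows us to lift $(1-s)$ to a class with coefficients in $\bB_s$. By Lemma~\ref{ode} its function $L_2$ satisfies $dL_2=-\log(1-s)\,ds/s$. Thus $L_2=\Li_2+c_0$, where $c_0\in\Q_p$ depends neither on $F$ nor on $v$, and \eqref{dilog} holds with $\Li_2+c_0$ in place of $\Li_2$.

To find $c_0$ take $F=\Q$ and $t_p=\mathrm{id}$, which is a global log since $H^1(\Q,\Q_p(2))=0$. Bilinearity gives
\begin{equation*}
 \pair{u^2,1-u^2}=2\pair{u,1-u}+2\pair{-u,1+u}\;,
\end{equation*}
while $\Li_2(u^2)=2\Li_2(u)+2\Li_2(-u)$ by~\cite{Col}. Hence $c_0=4c_0$, and $c_0=0$.
\end{proof}

We finish by using the formula to evaluate a \nekovar\ height.

\begin{proposition}\label{example}
Let $F=\Q$, $p=5$ and $t_5=\mathrm{id}$. Let $X$ be the elliptic curve
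\begin{equation*}
 f^2-\tfrac52fg+f=g^3\;,
\end{equation*}
and let $P$ and $Q$ be the points $(f,g)=(2,1)$ and $(-\frac12,1)$. The symbol $\{f,g\}$ comes from an element $x\in K_2(X)$, and
\begin{equation*}
 h_{\Nek}(\reg(x),\alpha(P-Q))\equiv 3\cdot5^3\pmod{5^4}\;.
\end{equation*}
\end{proposition}
\begin{proof}
The zeros and poles of $f$ and $g$ lie at $(0,0)$, $(-1,0)$ and $\infty$. At these points we have $f/g^3=1$, $f=-1$ and $f^2/g^3=1$ respectively. So all tame symbols are $\pm1$, and $x$ exists. As $g(P)=g(Q)=1$, the left side of~\eqref{steinberg} is zero, and the height equals $\int_Q^P\log g\,d\log f$.

The curve has good reduction at $5$. The points $P$ and $Q$ lie in one residue disc, on which $f$ and $g$ are units and $s=f+\frac12$ is a parameter. The integral is thus computed term by term, from $s=0$ to $s=\frac52$. The equation of $X$ can be written as
\begin{equation*}
 s(s-\tfrac52)=(g-1)(g^2+g+1+\tfrac52f)\;.
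\end{equation*}
Hence $g\in\Z_5[[s]]$. With $I=(5,s)$ we have $g-1\in I^2$ and
\begin{equation*}
 (g-1)/f\equiv-\tfrac23\,s(s-\tfrac52)\pmod{I^3}\;.
\end{equation*}
The integral of $5^is^j\,ds$ has valuation $i+j+1-\ord_5(j+1)$. It follows that the elements of $I^3$, and those of $k^{-1}I^{2k}$ for $k\ge2$, have integrals divisible by $5^4$. Expanding $\log g$ in powers of $g-1$, we find that the height is congruent modulo $5^4$ to
\begin{equation*}
 -\frac23\int_0^{5/2}s\Big(s-\frac52\Big)\,ds=\frac{125}{72}\equiv3\cdot5^3\;.\qedhere
\end{equation*}
\end{proof}

\end{document}
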